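\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\CO}{\mathcal C_\Omega}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\pv}{\mathrm{p.v.}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the weak type (1,1) criterion]{A short proof of the weak type (1,1) criterion for singular integrals with rough kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the criterion of Ding and Lai: an $L^2$ bounded singular integral with kernel $\Om(x-y)K(x,y)$, where $\Om\in L\log^+L(\Sph)$ and $K$ is a standard kernel, is of weak type (1,1). The contribution of a narrow sector of the kernel to the bad part solves a transport equation whose right-hand side is the divergence of a small vector field. Plancherel's theorem and the Hardy--Littlewood maximal theorem then give the required decay. No frequency decomposition, oscillatory integral estimate, multiplier theorem or $TT^*$ argument is needed.
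\end{abstract}

\maketitle

\section{Introduction}

For a singular integral with a smooth kernel, the Calder\'on--Zygmund decomposition turns $L^2$ boundedness into a weak type (1,1) bound in a few lines. For rough kernels the same implication often holds, but its known proofs are much longer, especially in dimensions above two. The purpose of this paper is to give a proof that stays close to the classical one.

We begin with two examples. Let $d\ge2$, and let $\Om$ be integrable on $\Sph$ and satisfy
\begin{equation}\label{e:hom}
\Om(r\theta)=\Om(\theta),\qquad r>0,\ \theta\in\Sph.
\end{equation}
The first example is the \emph{homogeneous singular integral}
\begin{equation}\label{e:conv}
Tf(x)=\pv\int_{\R^d}\frac{\Om(x-y)}{|x-y|^d}f(y)\,dy.
\end{equation}

\begin{thmA}
Let $\Om\in L\log^+L(\Sph)$ have mean value zero. Then

{\rm(i) (\cite{CZ56})} $T$ is bounded on $L^p(\R^d)$ for $1<p<\infty$;

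{\rm(ii) (\cite{See96})} $T$ is of weak type $(1,1)$.
\end{thmA}

Part (ii), due to Seeger, was preceded by results in the plane of Christ \cite{Chr88}, Christ and Rubio de Francia \cite{CR88}, and Hofmann \cite{Hof88}. Tao \cite{Tao99} extended it to homogeneous groups by an iterated $TT^*$ argument.

The second example is the \emph{Calder\'on commutator} of a Lipschitz function $A$,
\begin{equation}\label{e:comm}
T_{\Om,A}f(x)=\pv\int_{\R^d}\frac{\Om(x-y)}{|x-y|^d}\,\frac{A(x)-A(y)}{|x-y|}\,f(y)\,dy.
\end{equation}

\begin{thmB}[\cite{Cal65}, \cite{BC67}]
Let $\Om\in L\log^+L(\Sph)$ satisfy $\int_{\Sph}\Om(\theta)\theta_i\,d\theta=0$ for $1\le i\le d$. Then $T_{\Om,A}$ is bounded on $L^p(\R^d)$ for $1<p<\infty$.
\end{thmB}

Both operators have the form
\begin{equation}\label{e:T}
T_\Om f(x)=\pv\int_{\R^d}\Om(x-y)K(x,y)f(y)\,dy,
\end{equation}
where
\begin{equation}\label{e:size}
|K(x,y)|\le\frac{C}{|x-y|^d}
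\end{equation}
and, for some $\delta\in(0,1]$,
\begin{equation}\label{e:reg}
\begin{split}
|K(x_1,y)-K(x_2,y)|&\le C\frac{|x_1-x_2|^\delta}{|x_1-y|^{d+\delta}},\qquad |x_1-y|>2|x_1-x_2|,\\
|K(x,y_1)-K(x,y_2)|&\le C\frac{|y_1-y_2|^\delta}{|x-y_1|^{d+\delta}},\qquad |x-y_1|>2|y_1-y_2|.
\end{split}
\end{equation}
Ding and Lai found an endpoint criterion for this whole class. For $\Om\ne0$, put $\|\Om\|_{L\log^+L}=\int_{\Sph}|\Om|\log(2+|\Om|)\,d\theta$ and
\[
\CO=\|\Om\|_{L\log^+L}+\int_{\Sph}|\Om(\theta)|\Big(1+\log^+\frac{|\Om(\theta)|}{\|\Om\|_1}\Big)d\theta .
\]

\begin{theorem}[Ding and Lai \cite{DL19}]\label{t:main}
Let $K$ satisfy \eqref{e:size} and \eqref{e:reg}, and let $\Om\in L\log^+L(\Sph)$ satisfy \eqref{e:hom}. Assume that \eqref{e:T} is well defined for $f\in C_c^\infty(\R^d)$ and that $T_\Om$ has a bounded extension to $L^2(\R^d)$ of norm at most $C\|\Om\|_{L\log^+L}$. Then for all $f\in L^1(\R^d)$ and $\lam>0$,
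\[
\lam\, m(\{x\in\R^d:|T_\Om f(x)|>\lam\})\lc\CO\|f\|_1 .
\]
\end{theorem}

As usual, the inequality is proved for $f\in L^1\cap L^2$. On $L^1$, the operator $T_\Om$ is the resulting unique continuous extension with values in $L^{1,\infty}$.

The proof in \cite{DL19} follows Seeger's microlocal method. The kernel is cut into narrow sectors, and a Fourier multiplier splits each piece in two. The part whose frequencies are nearly orthogonal to the sector is estimated in $L^2$ by $TT^*$. Most of the work goes into the other part. In \cite{DL19} it takes a Littlewood--Paley decomposition, $L^1$ bounds for oscillatory integrals, the weak type Mihlin theorem, and a balance of five parameters. The recent treatments of related operators in \cite{CLW26}, \cite{LX26} and \cite{LLS26} retain the microlocal splitting.

Our proof does not make this splitting, so the second part never arises. It uses two elementary facts instead.
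\begin{enumerate}[\quad(a)]
\item $\Om$ is constant on rays. Hence on a narrow sector with axis $v$, the derivative of the kernel in the direction $v$ is the divergence of a small field, plus a bounded function.
\item A function of mean zero on a small cube is the divergence of a small measure. Hence the bounded function in (a), convolved with a Calder\'on--Zygmund atom, is also the divergence of a small field.
\end{enumerate}
Thus the contribution $F_v$ of a sector of aperture $\rho$, summed over cubes of all sizes, satisfies an exact equation $v\cdot\nabla F_v=\rho\dv W_v$, where $W_v$ obeys the same pointwise bound as $F_v$. Averaging in $v$ then gains a factor $\rho^{1/2}$ in $L^2$.

Several ingredients are borrowed. Estimating the bad part in $L^2$ goes back to C.~Fefferman \cite{Fef70}. Grouping its terms by the ratio of scales, truncating $\Om$ accordingly and mollifying $K$ are taken from \cite{Chr88}, \cite{CR88}, \cite{See96} and \cite{DL19}. The use of sectors is Seeger's, as is the observation that few of them are nearly orthogonal to a given frequency. Lemma \ref{l:avg} is a simple $L^2$ velocity averaging lemma from kinetic theory; see \cite{GLPS88}, and \cite{PS98} for right-hand sides with a full derivative. Lemma \ref{l:tube} is a familiar duality argument in the spirit of \cite{FS71}. What is new, to our knowledge, is the equation obtained from (a) and (b), and its use in place of the microlocal analysis. The proof quotes only the Calder\'on--Zygmund decomposition, Plancherel's theorem and the $L^2$ bound for the Hardy--Littlewood maximal operator (see \cite{Ste93}).

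Section \ref{s:main} reduces Theorem \ref{t:main} to two lemmas, which are proved in Sections \ref{s:L1} and \ref{s:L2}. Section \ref{s:app} records some consequences. We write $X\lc Y$ if $X\le CY$, where $C$ depends only on $d$, $\delta$ and the constants in the hypotheses, and $X\approx Y$ if $X\lc Y\lc X$. Both $|E|$ and $m(E)$ denote Lebesgue measure, and $d\theta$ and $dv$ denote surface measure on $\Sph$. For $z\ne0$ we put $z'=z/|z|$. We take $\Om$ to be a Borel function, changing it on a null set if necessary.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Let $f\in L^1\cap L^2$ and $\lam>0$. The Calder\'on--Zygmund decomposition at level $\lam/\CO$ gives $f=g+b$ and a family $\mathcal Q$ of disjoint dyadic cubes, with union $E$, such that
\begin{enumerate}[\quad(cz-i)]
\item $\|g\|_2^2\lc\lam\|f\|_1/\CO$ and $|E|\le\lam^{-1}\CO\|f\|_1$;
\item $b=\sum_{Q\in\mathcal Q}b_Q$, where $b_Q=b\chi_Q$, $\int b_Q=0$ and $\|b_Q\|_1\lc\lam|Q|/\CO$.
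\end{enumerate}
The $L^2$ hypothesis gives
\[
m(\{|T_\Om g|>\lam/2\})\lc\lam^{-2}\CO^2\|g\|_2^2\lc\lam^{-1}\CO\|f\|_1 .
\]
It is therefore enough to deduce from (cz-ii) that
\begin{equation}\label{e:bad}
m(\{|T_\Om b|>\lam/2\})\lc|E| .
\end{equation}
Since $\sum b_Q$ converges in $L^2$, a subsequence of the partial sums of $\sum T_\Om b_Q$ converges to $T_\Om b$ almost everywhere. By Fatou's lemma we may assume that $\mathcal Q$ is finite.

Let $c_Q$ be the center of $Q$ and $r_Q$ its diameter. Put $Q^*=B(c_Q,2^{11}r_Q)$ and $E^*=\bigcup Q^*$, so that $|E^*|\lc|E|$. For almost every $x\notin Q^*$,
\[
T_\Om b_Q(x)=\int\Om(x-y)K(x,y)b_Q(y)\,dy .
\]
Indeed, this holds with $b_Q$ replaced by a test function supported in the doubled cube $2Q$, and both sides are continuous from $L^2(2Q)$ to $L^1_{\rm loc}(\R^d\setminus Q^*)$.

Fix a smooth $\phi\ge0$, supported in $\{1/2\le|z|\le2\}$, with $\sum_{n\in\Z}\phi(2^{-n}z)=1$ for $z\ne0$. If $x\notin Q^*$ and $y\in Q$, then $|x-y|>2^{10}r_Q$. Hence $T_\Om b=\sum_{n\ge10}U_n$ almost everywhere outside $E^*$, where
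\[
U_n(x)=\sum_{Q\in\mathcal Q}\int\Om(x-y)\,\phi\Big(\frac{x-y}{2^nr_Q}\Big)K(x,y)\,b_Q(y)\,dy .
\]

\subsection{Some key estimates}

For $n\ge10$ and $Q\in\mathcal Q$ we abbreviate
\begin{equation}\label{e:par}
\rho=2^{-n/2},\qquad R=2^nr_Q,\qquad\text{so that}\quad \rho\le\tfrac1{32},\quad r_Q=\rho^2R .
\end{equation}
Note that $\rho$ does not depend on $Q$. Fix a smooth $\eta\ge0$ of integral one, supported in the unit ball, and let $\eta_t=t^{-d}\eta(\cdot/t)$. We freeze the second variable of $K$ and mollify the first:
\[
k_{Q,n}(z)=\phi(z/R)\int\eta_{\rho R}(z-w)\,K(c_Q+w,c_Q)\,dw .
\]
This is a smooth function supported in $\{R/2\le|z|\le2R\}$. Only $|w|\ge R/4$ contributes, so \eqref{e:size} gives
\begin{equation}\label{e:k}
|k_{Q,n}|\lc R^{-d},\qquad|\nabla k_{Q,n}|\lc\rho^{-1}R^{-d-1}.
\end{equation}
Now truncate $\Om$ and form a sum of convolutions:
\[
\Om_n=\Om\,\chi_{\{|\Om|\le2^{n/8}\|\Om\|_1\}},\qquad
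S_n=\sum_{Q\in\mathcal Q}(\Om_nk_{Q,n})*b_Q .
\]
The first lemma allows us to replace $U_n$ by $S_n$. The second is the main estimate.

\begin{lemma}\label{l:L1}
We have $\sum_{n\ge10}\|U_n-S_n\|_1\lc\lam|E|$.
\end{lemma}

\begin{lemma}\label{l:L2}
For every $n\ge10$ we have $\|S_n\|_2\lc2^{-n/8}\lam|E|^{1/2}$.
\end{lemma}

\subsection{Proof of \eqref{e:bad}}

Almost everywhere outside $E^*$ we have $|T_\Om b|\le\sum_n|U_n-S_n|+\sum_n|S_n|$. By Chebyshev's inequality and the two lemmas,
\[
m(\{|T_\Om b|>\lam/2\})\le|E^*|+\frac4\lam\sum_{n\ge10}\|U_n-S_n\|_1+\frac{16}{\lam^2}\Big(\sum_{n\ge10}\|S_n\|_2\Big)^2\lc|E| .
\]
Theorem \ref{t:main} thus follows from Lemmas \ref{l:L1} and \ref{l:L2}. \qed

\section{Proof of Lemma \ref{l:L1}}\label{s:L1}

Let $y\in Q$, $R/2\le|z|\le2R$ and $|w-z|\le\rho R$. Then $|y-c_Q|\le\rho R$, the points $y+z$ and $c_Q+w$ are at most $2\rho R$ apart, and $|w|\ge R/4$. Passing through $K(c_Q+w,y)$ and using \eqref{e:reg} once in each variable, we get
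\begin{equation}\label{e:freeze}
|K(y+z,y)-K(c_Q+w,c_Q)|\lc\rho^\delta R^{-d}.
\end{equation}
Average this against $\eta_{\rho R}(z-w)\,dw$ and use \eqref{e:k}. For $y\in Q$ and $z\ne0$ the result is
\begin{multline*}
\big|\Om(z)\phi(z/R)K(y+z,y)-\Om_n(z)k_{Q,n}(z)\big|\\
\lc\big(\rho^\delta|\Om(z)|+|\Om(z)-\Om_n(z)|\big)R^{-d}\chi_{\{|z|\le2R\}} .
\end{multline*}
Multiply by $|b_Q(y)|$, integrate in $z$ and $y$, and sum over $Q$. By (cz-ii),
\[
\|U_n-S_n\|_1\lc\big(2^{-n\delta/2}\|\Om\|_1+\|\Om-\Om_n\|_1\big)\frac{\lam|E|}{\CO}.
\]
For each $\theta$, the number of $n\ge10$ with $\Om_n(\theta)\ne\Om(\theta)$ is at most $8\log_2^+(|\Om(\theta)|/\|\Om\|_1)$. Therefore $\sum_n\|\Om-\Om_n\|_1\lc\CO$. Since also $\|\Om\|_1\le\CO$, the lemma follows. \qed

\section{Proof of Lemma \ref{l:L2}}\label{s:L2}

We first prove two elementary inequalities.

\begin{lemma}\label{l:avg}
Let $\rho>0$. Let $F_v(x)\in\mathbb C$ and $W_v(x)\in\mathbb C^d$ be bounded, compactly supported Borel functions of $(v,x)\in\Sph\times\R^d$. Suppose that $v\cdot\nabla F_v=\rho\dv W_v$ in the sense of distributions for every $v$. Then
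\[
\Big\|\int_{\Sph}F_v\,dv\Big\|_2^2\lc\rho\int_{\Sph}\big(\|F_v\|_2^2+\|W_v\|_2^2\big)\,dv .
\]
\end{lemma}

\begin{proof}
Fix $\xi\ne0$ and put $p(v)=1+\rho^{-2}(v\cdot\xi')^2$. The equation gives $|v\cdot\xi'|\,|\widehat{F_v}(\xi)|\le\rho|\widehat{W_v}(\xi)|$, so $p(v)|\widehat{F_v}(\xi)|^2\le|\widehat{F_v}(\xi)|^2+|\widehat{W_v}(\xi)|^2$. Also
\[
\int_{\Sph}\frac{dv}{p(v)}=C_d\int_{-\pi/2}^{\pi/2}\frac{\cos^{d-2}t\,dt}{1+\rho^{-2}\sin^2t}\lc\int_{\R}\frac{dt}{1+\rho^{-2}t^2}=\pi\rho .
\]
By the Cauchy--Schwarz inequality,
\[
\Big|\int_{\Sph}\widehat{F_v}(\xi)\,dv\Big|^2\lc\rho\int_{\Sph}\big(|\widehat{F_v}(\xi)|^2+|\widehat{W_v}(\xi)|^2\big)\,dv .
\]
Integrate in $\xi$ and apply Plancherel's theorem.
\end{proof}

\begin{lemma}\label{l:tube}
Let $L$ be an invertible linear map of $\R^d$. For each $Q\in\mathcal Q$, let $\tau_Q\supset Q$ be the image of some ball under $L$. Then, with a constant depending only on $d$,
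\[
\Big\|\sum_{Q\in\mathcal Q}\frac{|Q|}{|\tau_Q|}\chi_{\tau_Q}\Big\|_2\lc|E|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $M$ be the uncentered Hardy--Littlewood maximal operator over balls. The operator $M_Lh=(M(h\circ L))\circ L^{-1}$ has the same $L^2$ norm as $M$. If $h\ge0$, its average over $\tau_Q$ is at most $M_Lh(x)$ for every $x\in Q$. Since the cubes are disjoint,
\[
\sum_Q\frac{|Q|}{|\tau_Q|}\int_{\tau_Q}h\le\int_EM_Lh\lc|E|^{1/2}\|h\|_2 .
\]
The claim follows by duality.
\end{proof}

Now fix $n\ge10$, keep the notation \eqref{e:par}, and write $k_Q=k_{Q,n}$. Let $\sigma\approx\rho^{d-1}$ be the measure of the cap $\{v\in\Sph:|v-\theta|\le\rho\}$, which does not depend on $\theta\in\Sph$. For $v\in\Sph$ set
\[
\om_v(z)=\sigma^{-1}\Om_n(z)\chi_{\{|z'-v|\le\rho\}},\qquad
F_v=\sum_{Q\in\mathcal Q}(\om_vk_Q)*b_Q .
\]
Then $\om_v$ is homogeneous of degree zero and $\int_{\Sph}\om_v\,dv=\Om_n$. Thus
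\begin{equation}\label{e:sector}
S_n=\int_{\Sph}F_v\,dv,\qquad|\om_v|\lc2^{n/8}\rho^{1-d}\,\CO .
\end{equation}

\subsection{First step: the equation for $F_v$}

In polar coordinates, $\dv(uz')=r^{1-d}\partial_r(r^{d-1}u)$. So for every test function $\varphi$,
\[
\int\om_v\dv(\varphi k_Qz')\,dz=\int_{\Sph}\om_v(\theta)\int_0^\infty\partial_r\big(r^{d-1}(\varphi k_Q)(r\theta)\big)\,dr\,d\theta=0 .
\]
By the product rule, this says that $\dv(\om_vk_Qz')=\om_v\dv(k_Qz')$ as distributions. Writing $v=(v-z')+z'$, we obtain
\begin{equation}\label{e:a}
v\cdot\nabla(\om_vk_Q)=\dv(\om_vk_Qv)=\dv G_{Q,v}+h_{Q,v},
\end{equation}
where
\[
G_{Q,v}=\om_vk_Q\,(v-z'),\qquad h_{Q,v}=\om_v\dv(k_Qz').
\]

Next, define a $\mathbb C^d$-valued measure $\beta_Q$ on $\overline Q$ by
\[
\int\varphi\,d\beta_Q=\int_Q\int_0^1\varphi\big(c_Q+t(y-c_Q)\big)\,(c_Q-y)\,b_Q(y)\,dt\,dy .
\]
Since $b_Q$ has mean zero,
\[
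-\int\nabla\varphi\cdot d\beta_Q=\int_Q\big(\varphi(y)-\varphi(c_Q)\big)b_Q(y)\,dy=\int\varphi\,b_Q .
\]
Hence, with $\|\cdot\|$ denoting total variation,
\begin{equation}\label{e:b}
b_Q=\dv\beta_Q,\qquad\|\beta_Q\|\le r_Q\|b_Q\|_1=\rho^2R\,\|b_Q\|_1 .
\end{equation}
In particular $h_{Q,v}*b_Q=\dv(h_{Q,v}*\beta_Q)$. Convolving \eqref{e:a} with $b_Q$ and summing over $Q$ gives
\begin{equation}\label{e:transport}
v\cdot\nabla F_v=\rho\dv W_v,\qquad
W_v=\rho^{-1}\sum_{Q\in\mathcal Q}\big(G_{Q,v}*b_Q+h_{Q,v}*\beta_Q\big).
\end{equation}

\subsection{Estimates of $F_v$ and $W_v$}

From here on only sizes and supports matter. By the definition of $\om_v$ and \eqref{e:k},
\[
|\om_vk_Q|\lc R^{-d}|\om_v|,\qquad
|G_{Q,v}|\lc\rho R^{-d}|\om_v|,\qquad
|h_{Q,v}|\lc\rho^{-1}R^{-d-1}|\om_v| .
\]
Combine these with \eqref{e:b}, \eqref{e:sector} and (cz-ii). The term indexed by $Q$ in either $F_v$ or $W_v$ is then bounded by a constant times
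\[
R^{-d}\,\|b_Q\|_1\sup|\om_v|\lc2^{n/8}\lam\,\frac{|Q|}{\rho^{d-1}R^d}.
\]
This term vanishes except at points $y+z$ with $y\in\overline Q$, $0<|z|\le2R$ and $|z'-v|\le\rho$.

Let $L$ be the linear map that fixes $v$ and multiplies $v^\perp$ by $\rho$. It does not depend on $Q$. For $y$ and $z$ as above,
\[
|L^{-1}(y-c_Q)|\le\rho^{-1}r_Q<R,\qquad
|L^{-1}z|\le|z|\big(1+\rho^{-1}|z'-v|\big)\le4R .
\]
So the term vanishes outside the ellipsoid $\tau_Q=c_Q+L(B(0,5R))$, which contains $Q$ and has measure $|\tau_Q|\approx\rho^{d-1}R^d$. We conclude that
\[
|F_v|+|W_v|\lc2^{n/8}\lam\sum_{Q\in\mathcal Q}\frac{|Q|}{|\tau_Q|}\chi_{\tau_Q}.
\]
Lemma \ref{l:tube} now gives, uniformly in $v$,
\begin{equation}\label{e:FW}
\|F_v\|_2+\|W_v\|_2\lc2^{n/8}\lam|E|^{1/2}.
\end{equation}

\subsection{End of the proof}

Since $\Om$ is Borel and $\mathcal Q$ is finite, $F_v(x)$ and $W_v(x)$ are bounded, compactly supported Borel functions of $(v,x)$. By \eqref{e:transport}, Lemma \ref{l:avg} applies to them. With \eqref{e:sector} and \eqref{e:FW} it yields
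\[
\|S_n\|_2\lc\rho^{1/2}\,2^{n/8}\lam|E|^{1/2}=2^{-n/8}\lam|E|^{1/2}.
\]
This proves Lemma \ref{l:L2}, and with it Theorem \ref{t:main}. \qed

\section{Applications of the criterion}\label{s:app}

The regularity of $K$ was used only in \eqref{e:freeze}, and the value of the $L^2$ norm only for the good function. The same proof therefore gives a slightly more general statement. For convolution kernels, a Dini condition in the radial variable already appears in \cite{See96}.

\begin{corollary}\label{c:dini}
Let $\psi\ge0$ be nondecreasing with $\int_0^1\psi(t)\,dt/t<\infty$. In Theorem \ref{t:main}, replace the right-hand sides of \eqref{e:reg} by
\[
\frac1{|x_1-y|^{d}}\,\psi\Big(\frac{|x_1-x_2|}{|x_1-y|}\Big)
\quad\text{and}\quad
\frac1{|x-y_1|^{d}}\,\psi\Big(\frac{|y_1-y_2|}{|x-y_1|}\Big),
\]
and let $T_\Om$ have any finite norm $B$ on $L^2(\R^d)$. Then, with an implicit constant depending also on $\psi$,
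\[
\|T_\Om\|_{L^1\to L^{1,\infty}}\lc B+\int_{\Sph}|\Om(\theta)|\Big(1+\log^+\frac{|\Om(\theta)|}{\|\Om\|_1}\Big)d\theta .
\]
\end{corollary}

\begin{proof}
Use the right-hand side in place of $\CO$. The factor $\rho^\delta$ in \eqref{e:freeze} becomes $\psi(4\rho)$, and $\sum_{n\ge10}\psi(4\cdot2^{-n/2})\lc\int_0^1\psi(t)\,dt/t$. Nothing else changes.
\end{proof}

Finally, we return to the two examples. The kernels $|x-y|^{-d}$ and $(A(x)-A(y))|x-y|^{-d-1}$ satisfy \eqref{e:size}. Off the diagonal they are locally Lipschitz with gradient $O(|x-y|^{-d-1})$, so they satisfy \eqref{e:reg} with $\delta=1$. Hence Corollary \ref{c:dini} and Theorem A(i) give Seeger's Theorem A(ii) for the operator \eqref{e:conv}. In the same way, under the hypotheses of Theorem B, they give the weak type (1,1) bound of \cite{DL19} for the commutator \eqref{e:comm}, with Theorem B supplying the $L^2$ estimate. The other applications in \cite[Section 5]{DL19} use only the statement of the criterion, so the proof above covers them as well.

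\end{document}
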